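\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sbt}{\tilde b}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\ms}{\tilde m}
\newcommand{\ah}{\hat\alpha}
\newcommand{\bh}{\hat\beta}
\newcommand{\xb}{\bar x}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\D}{\mathcal D}
\newcommand{\sla}[1]{\not\!#1}
\allowdisplaybreaks
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Strong corrections to scalar quark decays in the MSSM beyond one loop}

\vspace{8mm}
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We compute the strong corrections to $\Gamma(\sbt_a\to t\chi^-_i)$ to all orders in
$\alpha_s$, at leading order in the number $N$ of spectator flavours. Gluon, gluino and
four-squark effects and real radiation are included, with exact dependence on masses and
mixing angles. The result is a single convergent integral over explicit one-loop functions.
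Its second term is the complete $O(\alpha_s^2N)$ correction. The two-loop light-quark
coefficient is given in closed form at threshold, for any top mass, and for a light final
quark, for any chargino mass.
\end{quotation}

\section{Introduction}

A measured squark width can test the supersymmetric relations between couplings only if its
radiative corrections are under control. For the decay of a bottom squark into a top quark
and a chargino, Guasch, Hollik and Sol\`a~\cite{GHS0} compared the one-loop QCD
corrections~\cite{HN,KEBM,DHJ} with the Yukawa corrections~\cite{GSH}. The strong ones were
the larger, between $-20\%$ and $-60\%$ in the on-shell scheme.

The full one-loop corrections to sfermion decays have since been obtained~\cite{GHS,FHRS}.
Beyond one loop, the known terms are those that can be absorbed into a coupling or an
external-leg factor. They are the leading logarithms of the gluino mass~\cite{GPS}, the
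$\tan\beta$-enhanced terms~\cite{HNS,NS}, and the two-loop logarithms driven by trilinear
couplings~\cite{BBW}. To our knowledge no momentum-dependent two-loop strong correction to
the width has been published. It is therefore not even known at which scale the $\alpha_s$ of
the one-loop result should be taken.

Here we compute all terms of order $\alpha_s^{n+1}N^n$, where $N$ counts the quark--squark
flavours that do not take part in the decay. This set is gauge invariant and supersymmetric.
The general result is eq.~(\ref{master}), and the closed forms are eqs.~(\ref{thr})
and~(\ref{c1x}). The remaining $O(\alpha_s^2)$ terms are not computed, so this is not the
full two-loop correction.

The method comes from heavy-quark physics, where quark loops are summed by integrating over a
gluon mass~\cite{SV,BBB,DMW}. The closest earlier calculations are those for top
decay~\cite{SV,BCST}, for $b\to u\ell\nu$~\cite{BBB,CM} and for $b\to c$ at zero
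recoil~\cite{Neubert}. We apply the method to the whole gauge supermultiplet. The large-$N$
expansion of supersymmetric QCD was used for $\beta$-functions in~\cite{FJJN}.

\section{Tree-level relations}

We take real parameters and no flavour mixing, with $\tilde q_L=R^q_{1a}\tilde q_a$ and
$\tilde q_R=R^q_{2a}\tilde q_a$. The interactions are
\begin{align}
{\cal L}={}&\Big[-g\,\sbt_a^*\,\bar\chi_i^+(A_+^aP_L+A_-^aP_R)\,t
-g\,\tilde t_c^*\,\bar\chi_i^-(\tilde A_+^cP_L+\tilde A_-^cP_R)\,b\nonumber\\
&\ -\sqrt2g_s\,\tilde q_a^*T^A\,\bar{\tilde g}^A(R^q_{1a}P_L-R^q_{2a}P_R)\,q+{\rm h.c.}\Big]\nonumber\\
&+\tfrac12D^AD^A+g_sD^A(\tilde q_L^\dagger T^A\tilde q_L-\tilde q_R^\dagger T^A\tilde q_R)\,,
\end{align}
where the auxiliary field $D^A$ generates the four-squark vertex. The couplings
are\footnote{$U$ and $V$ are named as in~\cite{GPS} and chosen to make the chargino masses
positive.}
\begin{align}
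A_+^a&=R^b_{1a}U_{i1}-\lambda_bR^b_{2a}U_{i2}\,,&A_-^a&=-\lambda_tR^b_{1a}V_{i2}\,,\nonumber\\
\tilde A_+^c&=R^t_{1c}V_{i1}-\lambda_tR^t_{2c}V_{i2}\,,&\tilde A_-^c&=-\lambda_bR^t_{1c}U_{i2}\,,
\end{align}
with $\lambda_t=m_t/(\sqrt2M_W\sin\beta)$ and $\lambda_b=m_b/(\sqrt2M_W\cos\beta)$.

Let $p,p',q$ be the momenta of the sbottom, top and chargino, and $M,m,m_\chi$ their pole
masses. We write
\begin{equation}
E=M^2-m^2-m_\chi^2\,,\quad H=M^2+m^2-m_\chi^2\,,\quad G=M^2-m^2+m_\chi^2\,.
\end{equation}
In the two-body decay these equal $2p'\!\cdot q$, $2p\cdot p'$ and $2p\cdot q$. The amplitude is
$-ig\,\bar u(p')\Lambda_av(q)$ with $\Lambda_a=A^a_+P_R+A^a_-P_L$, so that
\begin{equation}
\Gamma_0=\frac{g^2\kappa\,T}{16\pi M^3}\,,\qquad
T={\rm tr}\big[(\sla p'+m)\Lambda_a(\sla q-m_\chi)\bar\Lambda_a\big]=cE-f\,.
\label{tree}
\end{equation}
Here $c=A_+^2+A_-^2$ and $f=4mm_\chi A_+A_-$. Also $\kappa=\kappa(M^2,m^2,m_\chi^2)$, where
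$\kappa(x,y,z)$ is the square root of the K\"all\'en function.

The $N$ spectator flavours have massless quarks and unmixed squarks of mass
$\ms$.\footnote{For unequal masses, average the self-energies below over the squarks.} We
assume $\ms>\mg>M$, with $\mg$ the gluino pole mass. This keeps the channel $\sbt_a\to b\tilde g$
closed, as in~\cite{GHS0}. The width is inclusive of gluons and spectator quark pairs. As
in~\cite{GHS0}, the quark and squark masses are renormalized on shell and the mixing angles
are inputs. The counterterm of $\theta_{\sbt}$ is fixed by the average of the mixing
self-energy at the two sbottom poles.

\section{All-order corrections}

We study $\delta=\Gamma/\Gamma_0-1$ in terms of
\begin{equation}
\ah=\frac{C_F\alpha_s}{4\pi}\,,\qquad\eta=\frac{N\alpha_s}{4\pi}\,,
\end{equation}
with $\alpha_s$ the $\overline{\rm DR}$ coupling at the scale $Q$. We use dimensional
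reduction in $d=4-2\epsilon$, and a bar over an integration variable means $\bar z=1-z$.

The chargino cannot attach to a spectator loop, because it must turn the bottom line into a
top line. Spectator tadpoles vanish by colour, and gluon--$D$ mixing vanishes by
transversality. A loop with three or more legs, or a second exchange, costs a power of
$\alpha_s$ without a factor $N$. The terms $\ah\,\eta^n$ therefore come from the one-loop
diagrams, with their single gluon, $D$ or gluino line dressed by the spectator self-energies
\begin{align}
\Pi_A&=\eta\Big\{\frac23\Big(\frac53-\ln\frac{-k^2}{Q^2}\Big)
-\int_0^1\!dz\,(1-2z)^2\ln\frac{\ms^2-z\bar zk^2}{Q^2}\Big\}\,,\nonumber\\
\Pi_D&=-\eta\int_0^1\!dz\,\ln\frac{\ms^2-z\bar zk^2}{Q^2}\,,\qquad
\Pi_\lambda=-2\eta\int_0^1\!dz\,z\ln\frac{z(\ms^2-\bar zk^2)}{Q^2}\,.
\label{Pi}
\end{align}
The dressed propagators are $-ig^{\mu\nu}h_A/k^2$, $ih_D$ and $i(\sla k\,h_e+\mg h_o)/k^2$, where
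\begin{equation}
h_{A,D}=\frac1{1+\Pi_{A,D}}\,,\qquad
h_{e,o}=\frac{k^2\,\{1+\Pi_\lambda,\ 1+\Pi_0\}}{k^2(1+\Pi_\lambda)^2-\mg^2(1+\Pi_0)^2}\,,
\end{equation}
and $\Pi_0=\Pi_\lambda(\mg^2)$. The longitudinal gluon drops out by current conservation, since
the colour flow of these diagrams is Abelian.

At each order in $\eta$, every $h_X$ is analytic off the positive real axis and grows at most
logarithmically. It therefore has the representation~\cite{BBB,DMW}
\begin{equation}
h_X(k^2)=-\int_0^\infty\!d\sigma\,\omega_X(\sigma)\,\frac{\partial}{\partial\sigma}\frac{k^2}{k^2-\sigma}\,,
\quad
\omega_X(\sigma)=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,h_X(-\sigma e^{i\varphi})\,.
\label{disp}
\end{equation}
Indeed $\sigma\omega_X'=-{\rm Im}\,h_X(\sigma+i0)/\pi$, so (\ref{disp}) is a dispersion
relation integrated by parts. Logarithms at $k^2=0$ are covered by the pair
$h=(-k^2)^{-u}$, $\omega=\sigma^{-u}\sin(\pi u)/(\pi u)$.

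Let $\ah\,\Phi_X(\sigma)$ be the one-loop correction, counterterms included, computed with
$h_X$ replaced by $k^2/(k^2-\sigma)$ and the other $h$'s set to zero. The inclusive width is a
sum of cuts of the sbottom self-energy, and it is linear in the dressed line. Cuts through
the quark loops give the discontinuity of $h_A$, which (\ref{disp}) represents by real gluons
of mass $\sqrt\sigma$. Hence
\begin{equation}
\boxed{\ \delta=-\ah\int_0^\infty d\sigma\sum_{X=A,D,e,o}\omega_X(\sigma)\,\Phi_X'(\sigma)\ }
\label{master}
\end{equation}
up to terms of order $\alpha_s^2\eta^n$. On an interval where $\omega_X$ is constant, only the
end-point values of $\Phi_X$ enter.

The two-loop kernels follow from (\ref{disp}), by Jensen's formula for $A,D$ and from the
pole and cut of $h_{e,o}$. With $l_z=\ln[\max(\ms^2,z\bar z\sigma)/Q^2]$, they are
\begin{align}
\omega_A&=1+\eta\Big\{\frac23\Big(\ln\frac\sigma{Q^2}-\frac53\Big)+\int_0^1\!dz\,(1-2z)^2l_z\Big\}\,,
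\qquad\omega_D=1+\eta\int_0^1\!dz\,l_z\,,\nonumber\\
\omega_{e,o}&=\theta(\sigma-\mg^2)\big[1-\Pi_0-2\mg^2\Pi_\lambda'(\mg^2)\big]\nonumber\\
&\quad+\eta\,\theta(\sigma-\ms^2)\int_{\ms^2}^\sigma\!ds\,\Big(1-\frac{\ms^2}s\Big)^2\,
\frac{\{s+\mg^2,\ 2s\}}{(s-\mg^2)^2}\,,
\label{kernels}
\end{align}
up to $O(\eta^2)$. It remains to give the functions $\Phi_X$ and to show that (\ref{master})
converges at $d=4$. We write $\int_k=\int d^dk/(i\pi^2)$, with the usual $\overline{\rm MS}$
factors understood.

\paragraph{The gluon.}
The vertex diagram has the denominators $\Delta_0=k^2-\sigma$, $\Delta_1=k^2+2p\cdot k$ and
$\Delta_2=k^2+2p'\!\cdot k$. Its numerator is
\[
\bar u\,(2\sla p+\sla k)(\sla p'+\sla k+m)=\bar u\,(2H+\Delta_2+2\sla p\sla k)\,.
\]
In the trace (\ref{tree}), $2\sla p\sla k$ turns $f$ into $2p\cdot k\,f$. It turns $cE$ into
$2c\,k\cdot(Hq-Gp'+Ep)$. Cancelling scalar products against denominators and adding the
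external-leg factors gives the virtual correction $(cV_c-fV_f)/T$, with
\begin{align}
V_f&=(4H-2\sigma)C_0+2(B_M+B_m-B_\chi)+z_M+z_m\,,\nonumber\\
V_c&=EV_f+2G(\sigma C_0+B_\chi)-4M^2B_M+2HB_m\,.
\label{virt}
\end{align}
Here $C_0=\int_k(\Delta_0\Delta_1\Delta_2)^{-1}$. The two-point functions $B_M$, $B_m$, $B_\chi$
are obtained from it by omitting $\Delta_2$, $\Delta_1$, $\Delta_0$ respectively. Put
$F_m=z^2m^2+\bar z\sigma$ and $\ell_m=1/\epsilon-\ln(F_m/Q^2)$. The leg factors and the quark
mass counterterms are
\begin{align}
z_M&=\int_0^1\!dz\Big[2\ell_M+(4M^2-\sigma)\frac{z\bar z}{F_M}\Big]\,,\quad
z_m=\int_0^1\!dz\Big[\frac{4m^2z(1-z^2)}{F_m}-2\bar z\,\ell_m\Big]\,,\nonumber\\
\delta m_q&=-2m_q\int_0^1\!dz\,(1+z)\,\ell_{m_q}\,.
\end{align}

For a real gluon of momentum $k$, let $s_1=M^2-(p-k)^2$ and $s_2=(p'+k)^2-m^2$. The amplitude
is proportional to
\[
\bar u\Big(j^\mu+\frac{[\gamma^\mu,\sla k]}{2s_2}\Big)\Lambda_av\,,\qquad
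j=\frac{2p'+k}{s_2}-\frac{2p-k}{s_1}\,.
\]
Its square is $cR_c-fR_f$, where $R_f=-j^2-3\sigma/s_2^2$ and
\[
R_c=-2j^2\,p'\!\cdot q+\frac4{s_2}\big[(p'\!\cdot k)(j\cdot q)-(p'\!\cdot j)(k\cdot q)\big]
+\frac{8(p'\!\cdot k)(k\cdot q)-2\sigma\,p'\!\cdot q}{s_2^2}\,.
\]
Now use $2p'\!\cdot q=E-s_1$, $2p'\!\cdot k=s_2-\sigma$ and $2k\cdot q=s_1-s_2$. This gives
\begin{align}
R_f&=\frac{4H-2\sigma}{s_1s_2}-\frac{4M^2-\sigma}{s_1^2}-\frac{4m^2+2\sigma}{s_2^2}+\frac4{s_1}-\frac4{s_2}\,,\nonumber\\
R_c&=ER_f+\frac{2s_1}{s_2}-2+\sigma\Big(\frac2{s_2}-\frac1{s_1}+\frac{2G}{s_1s_2}\Big)\,.
\label{real}
\end{align}
The variable $s=m^2+s_2$ runs from $(m+\sqrt\sigma)^2$ to $(M-m_\chi)^2$, and $s_1$ runs between
\[
s_1^\pm=\frac{(s_2+\sigma)(H+s_2)\pm\kappa(s,m^2,\sigma)\,\kappa(M^2,s,m_\chi^2)}{2s}-\sigma\,.
\]
Altogether $\Phi_A=\Phi+\sum_{q=t,b}\delta m_q\,\partial\ln T/\partial m_q$, where the
derivative acts only on $\lambda_q$ and
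\begin{equation}
\Phi(\sigma)=\frac1T\Big[cV_c-fV_f+\frac1\kappa\int ds_1ds_2\,(cR_c-fR_f)\Big]\,.
\label{Phi}
\end{equation}
The soft logarithms cancel in $\Phi$ as $\sigma\to0$.

\paragraph{The gluino and the $D$ field.}
These contributions are purely virtual. Put $S^q_a=R^q_{1a}P_R-R^q_{2a}P_L$, and let
$\bar S^q_a$ be the same with $P_L\leftrightarrow P_R$. Put ${\cal G}=\sla k/(k^2-\sigma)$ for
$X=e$ and ${\cal G}=\mg/(k^2-\sigma)$ for $X=o$. The vertex, the quark self-energy and the
sbottom self-energy are those of~\cite{KEBM,DHJ} with a variable gluino mass:
\begin{align}
\delta\Lambda_a&=-2\sum_c\int_k\frac{S^t_c\,{\cal G}\,S^b_a\,(\sla k-\sla p+m_b)(\tilde A^c_+P_L+\tilde A^c_-P_R)}
{[(k-p)^2-m_b^2]\,[(k-p')^2-m^2_{\tilde t_c}]}\,,\nonumber\\
\Sigma_q(p)&=-2\sum_c\int_k\frac{S^q_c\,{\cal G}\,\bar S^q_c}{(k-p)^2-m^2_{\tilde q_c}}\,,\nonumber\\
\Sigma_{aa'}(p^2)&=2\int_k\frac{{\rm tr}\,[S^b_a\,{\cal G}\,\bar S^b_{a'}(\sla k-\sla p+m_b)]}{(k-p)^2-m_b^2}\,.
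\label{gluino}
\end{align}
Self-energies are defined to add to the mass terms. For $X=D$ the only momentum-dependent
quantity is
\begin{equation}
\Sigma_{aa'}(p^2)=-\sigma\sum_c\rho_{ac}\rho_{ca'}B_0(p^2;\sigma,m^2_{\sbt_c})\,,\qquad
\rho_{ac}=R^b_{1a}R^b_{1c}-R^b_{2a}R^b_{2c}\,.
\end{equation}
In each of the three cases $\Phi_X$ is the relative first-order change of $T$ under the shift
\begin{align}
\Lambda_a\to{}&\Lambda_a+\delta\Lambda_a+\tfrac12\big(\delta Z_t^LP_R+\delta Z_t^RP_L+\Sigma_{aa}'(M^2)\big)\Lambda_a\nonumber\\
&+\frac{\Sigma_{aa'}(m^2_{\sbt_a})-\Sigma_{aa'}(m^2_{\sbt_{a'}})}{2(m^2_{\sbt_a}-m^2_{\sbt_{a'}})}\,\Lambda_{a'}
+\sum_q\delta m_q\frac{\partial\Lambda_a}{\partial m_q}\,.
\label{shift}
\end{align}
Here $a'\ne a$ and real parts are understood. The constants $\delta Z^{L,R}_t$ and $\delta m_q$
are the usual on-shell ones built from $\Sigma_q$.

\paragraph{Convergence.}
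At large $\sigma$ we expand in the external momenta and the other masses. Constant terms in
$\Sigma_{aa'}$ drop out of (\ref{shift}). Everything else reduces, up to terms of order
$\ln\sigma/\sigma$, to multiples of
\[
I(\sigma)=\int_k\frac1{k^2(k^2-\sigma)}=\Big(\frac{Q^2}\sigma\Big)^{\epsilon}\,
\frac{e^{\gamma_E\epsilon}\,\Gamma(\epsilon)}{1-\epsilon}\,.
\]
The function $\Phi_o$ has no term proportional to $I$. For the others, let $\Lambda_a^Y$ be the
part of $\Lambda_a$ proportional to $\lambda_{t,b}$. The coefficients of $I$ are
\begin{equation}
\begin{array}{c|cccc}
X&\text{vertex}&\text{sbottom leg}&\text{top leg}&\delta m_q/m_q\\\hline
A&\Lambda_a&3-4/d&-2+4/d&-2-4/d\\
D&0&1-4/d&0&0\\
e&2\Lambda_a^Y&-4+8/d&-4/d&4/d\\\hline
\text{sum}&\Lambda_a+2\Lambda_a^Y&0&-2&-2
\end{array}
\label{UV}
\end{equation}
The total shift is $\Lambda_a+2\Lambda_a^Y-\Lambda_a-2\Lambda_a^Y=0$, for every $d$.

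The three self-energies also agree for $|k^2|\gg\ms^2$, for every $d$. In units of the massless
bubble, quarks contribute $(d-2)/(d-1)$ to $\Pi_A$ and squarks $1/(d-1)$, while $\Pi_D$ and
$\Pi_\lambda$ equal $1$.\footnote{The $\epsilon$-scalars share this asymptotic form. Deviations
from it multiply convergent integrals, or the subtracted squark masses, and leave nothing at
$\epsilon=0$.} Thus $\omega_A$, $\omega_D$ and $\omega_e$ differ only by terms of order
$1/\sigma$ times logarithms. The summed integrand of (\ref{master}) falls as $1/\sigma^2$ times
logarithms, uniformly in $\epsilon$. We may therefore set $d=4$, and no further counterterm is
needed.

At $\eta=0$, eq.~(\ref{master}) gives
$\ah\,[\Phi_A(0)+\Phi_e(\mg^2)+\Phi_o(\mg^2)]$, which is the one-loop correction
of~\cite{KEBM,DHJ,GHS0} in the present scheme. With the kernels (\ref{kernels}) it gives the
complete $O(\alpha_s^2N)$ term.

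\section{Light-quark corrections}

Among the higher-order terms, only the quark loops in the gluon line produce real radiation.
They are also the only ones that do more than redefine $A_\pm$ when $\mg$ and $\ms$ are large,
as (\ref{UV}) shows. We now evaluate them. It is convenient to remove the heavy fields and to
treat $A_\pm$ as $\overline{\rm MS}$ couplings at $Q=M$, so that $\Phi_A$ reduces to $\Phi$.
With $n_f$ massless quarks we write
\begin{equation}
\delta=\ah\,(c_0+c_1\bh+c_2\bh^2+\dots)\,,\qquad
\bh=\frac{\beta_0\alpha_s(M)}{4\pi}\,,\quad\beta_0=-\tfrac23n_f\,.
\label{series}
\end{equation}
For a finite gluino mass, $c_1$ is still the quark-loop part of (\ref{kernels}) integrated
against $\Phi$, up to a subtraction that does not depend on $m$ or $m_\chi$.

Set $M=1$. Multiplying the gluon propagator by $(-k^2)^{-u}$ gives the correction $\ah\,\D(u)$,
where
\begin{equation}
\D(u)=-\frac{\sin\pi u}{\pi u}\int_0^\infty\!d\sigma\,\sigma^{-u}\,\Phi'(\sigma)
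=\frac3u+\D_0+\D_1u+\dots
\label{Mellin}
\end{equation}
We use the following result~\cite{PMP,Grozin}. If the bare $L$-loop term of a bubble chain is
$(C_F/\beta_0)\,{\cal F}(\epsilon,L\epsilon)\,[\bh/(\epsilon+\bh)]^L/L$, then the renormalized
series is
\begin{equation}
\delta=\frac{C_F}{\beta_0}\Big\{\int_{-\bh}^0\!d\epsilon\,\frac{{\cal F}(\epsilon,0)-{\cal F}(0,0)}\epsilon
+\int_0^\infty\!du\,e^{-u/\bh}\,\frac{{\cal F}(0,u)-{\cal F}(0,0)}u\Big\}\,.
\label{allorder}
\end{equation}
Both integrals are read as power series in $\bh$.

In our case ${\cal F}(0,u)=ue^{5u/3}\D(u)$, and ${\cal F}(\epsilon,0)$ is fixed by the
ultraviolet pole. In dimensional regularization the top-leg entry of row $A$ in (\ref{UV})
becomes $-(d-2)^2/d$, so that $\Phi\to I\,(d-1)(8-d)/d$. The transform of $I$ with index
$u-\epsilon$ has the ultraviolet pole $e^{\gamma_E\epsilon}/[u\,\Gamma(2-\epsilon)]$. This must be
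divided by the normalization of one quark bubble,
$6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)/\Gamma(4-2\epsilon)$. Hence
\begin{equation}
{\cal F}(\epsilon,0)=\frac{(3-2\epsilon)(2+\epsilon)\,\Gamma(4-2\epsilon)}
{6(2-\epsilon)\,\Gamma(1+\epsilon)\,\Gamma^3(2-\epsilon)}=3-\epsilon-\frac{25}6\epsilon^2+\dots
\end{equation}
and
\begin{equation}
c_0=\D_0+4\,,\qquad c_1=\D_1+\frac53\D_0+\frac{25}4\,.
\label{c01}
\end{equation}
For arbitrary masses, eqs.~(\ref{Phi}), (\ref{Mellin}) and (\ref{allorder}) determine every
$c_n$. In particular,
\begin{equation}
c_1=\frac{25}4-\frac{\pi^2}2+\int_0^\infty\frac{d\sigma}\sigma\Big(\ln\sigma-\frac53\Big)
\big[\sigma\Phi'(\sigma)+3\theta(\sigma-1)\big]\,.
\end{equation}

To obtain closed forms we transform $\Phi$ term by term, continuing analytically in $u$. The
rules are $(A+B\sigma)^{-1}\to B^uA^{-1-u}$ and $-\ln(A+B\sigma)\to B^uA^{-u}/u$. Pure powers
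and logarithms of $\sigma$ give zero. With $r=m/M$, $P=(zp+\bar zp')^2$ and
\[
\gamma=\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(2-u)}=\frac1u+1+(1+2\zeta_2)u+\dots\,,
\]
the Feynman-parameter integrals give
\begin{align}
&B_M\to\gamma\,,\quad B_m\to\gamma r^{-2u}\,,\quad z_M\to-\frac{3u\gamma}{2-u}\,,\quad
z_m\to-\frac{6(1-u^2)\gamma}{2-u}\,r^{-2u}\,,\nonumber\\
&C_0\to\frac{1-u}2\,\gamma\int_0^1\!dz\,P^{-1-u}\,,\qquad
\sigma C_0\to(1-2u)\,\gamma\int_0^1\!dz\,P^{-u}\,.
\label{rules}
\end{align}

\paragraph{Threshold.}
Let $m_\chi\to M-m$, with $A_+\ne A_-$. Then $p'=rp$, and the identity
$G\,k^2-2M^2\Delta_2+H\Delta_1=0$ gives $V_c=EV_f$. Real emission is suppressed by the square of
the recoil velocity, at each order in $\bh$. With $H=2r$ and $P=(z+\bar zr)^2$,
eqs.~(\ref{virt}) and (\ref{rules}) yield
\begin{equation}
\D(u)=3\gamma\left[\frac{2(r^{-2u}-r)}{(1-r)(1+2u)}-\frac{u+2(1-u^2)\,r^{-2u}}{2-u}\right].
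\label{Dthr}
\end{equation}
This fixes all orders. With $\ell=\ln(M^2/m^2)$ and $\varrho=(M+m)/(M-m)$, the first two are
\begin{equation}
\boxed{\ c_0=3\varrho\ell-8\,,\qquad
c_1=\frac32\varrho\,\ell^2+\Big(2\varrho-\frac{15}2\Big)\ell+\pi^2-\frac14\ }
\label{thr}
\end{equation}

\paragraph{Light final quark.}
Now let $m=0$. This describes a heavy sbottom, and also $\tilde t\to b\chi^+$. Put
$x=m_\chi^2/M^2$, $\xb=1-x$, $X=\ln x$, $L=\ln\xb$ and $Y=\Li_2(\xb)$. Then $E=H=\kappa=\xb$,
$G=1+x$ and $P=z(\xb+xz)$. We split
\[
\D=4(K_V+K_R)+V+T_1+T_2+T_3\,,
\]
where $K_V$ is the transform of $\xb C_0$ and $V$ contains the other virtual terms. The
substitution $z=\xb\xi/(1-x\xi)$ gives
\begin{align}
\xb^{2u}K_V&=\frac{1-u}2\,\gamma\int_0^1\!d\xi\,\xi^{-1-u}(1-x\xi)^{2u}\nonumber\\
&=-\frac1{2u^2}-\zeta_2-\Li_2(x)+u\big[2S_{1,2}(x)-\Li_3(x)-\zeta_3\big]\,,
\end{align}
with $S_{1,2}(x)=\zeta_3-\Li_3(\xb)+LY+XL^2/2$. Here and below $O(u^2)$ is omitted. Next,
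\begin{align}
V&=\gamma\Big[\frac{4x}{\xb}(1-2u)\int_0^1\!dz\,P^{-u}+2-\frac4{\xb}-\frac{3u}{2-u}\Big]\nonumber\\
&=-\frac2u+4L-\frac72-u\Big[\frac{17}4+4\zeta_2-4L+4L^2+4\Li_2(x)\Big]\,.
\end{align}

For real emission put $\sigma=ys_2$ and $s_1=\xb w$, with $w=y+\bar y\xi$. The phase space
becomes $0<y,\xi<1$ and $0<s_2<\xb^2\xi\xi'$, where $\xi'=\bar\xi/(1-\xb\xi)$. The real part of
$\D$ is
\[
-\frac{\sin\pi u}{\pi\xb}\int_0^1\!d\xi\int_0^1\!dy\,y^{-1-u}\,\bar y\int_0^{\xb^2\xi\xi'}\!ds_2\,s_2^{-u}R_c\,,
\]
and (\ref{real}) reads
\[
R_c=\frac{4\xb}{ws_2}+\frac{\xb(2\bar y\xi-4)}{s_2}
+\Big[\frac{4xy}{\xb w}-\frac4{\xb w^2}+\frac4w-2\bar y\Big]
+\frac{ys_2}{\xb}\,\frac{1-w}{w^2}\,.
\]
These four terms define $4K_R$, $T_1$, $T_2$ and $T_3$, in this order. With $l=\ln\xi$, the
singular $y$-integrals are
\begin{align*}
\int_0^1\!dy\,\frac{y^{-1-u}\bar y}{w}&=-\frac{\pi\,\xi^{-1-u}}{\sin\pi u}+\frac l{\bar\xi}+u\phi\,,\qquad
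\phi=\frac1{\bar\xi}\Big[\frac{\zeta_2-\Li_2(\bar\xi)}\xi-\zeta_2-\frac{l^2}2\Big]\,,\\
\int_0^1\!dy\,\frac{y^{-1-u}\bar y}{w^2}&=-\frac{\pi(1+u)\,\xi^{-2-u}}{\sin\pi u}+O(u)\,.
\end{align*}
They follow by writing $\bar y=(1-w)/\bar\xi$ and $\int_0^1=\int_0^\infty-\int_1^\infty$. One has
$\int_0^1\phi\,d\xi=0$. We are left with
\begin{align*}
\xb^{2u}K_R&=\int_0^1\!d\xi\,(\xi\xi')^{-u}\Big[-\frac{\xi^{-1-u}}u+\frac l{\bar\xi}+u\phi\Big]\,,\\
\xb^{2u}T_1&=\frac{\sin\pi u}{\pi u}\,\frac4{u(1-u)}\int_0^1\!d\xi\,(\xi\xi')^{-u}\Big(1-\frac\xi{2-u}\Big)\,,\\
\xb^{2u}T_2&=\int_0^1\!d\xi\,\frac{(\xi\xi')^{1-u}}{1-u}\Big[-\frac{4(1+u)}{\xi^{2+u}}+\frac{4\xb}{\xi^{1+u}}
-\xb(2+3u)-\frac{4u\xb\,l}{\bar\xi}+\frac{4ux(l+\bar\xi)}{\bar\xi^2}\Big]\,,\\
\xb^{2u}T_3&=-\frac u2\,\xb^2\int_0^1\!d\xi\,\frac{\xi-\xi^3+2\xi^2l}{(1-\xb\xi)^2}\,.
\end{align*}
The remaining integrals are done by parts, using that $\xi\leftrightarrow\xi'$ is an involution.
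With $l'=\ln\xi'$, and all integrals over $0<\xi<1$, the less immediate ones are
\begin{align*}
&\int l'^2=\frac{2xY}{\xb}\,,\qquad\int l\,l'=\frac{Y-xX}{\xb}-\zeta_2\,,\qquad
\int\xi\,l'^2=\frac{x(2-x)Y+x^2X}{\xb^2}\,,\\
&\int\xi\,l\,l'=\frac{2Y-x(2-x)X}{4\xb^2}-\frac{3x}{4\xb}-\frac{\zeta_2}2\,,\qquad
\int\frac{l'^2}\xi=2\zeta_3-2\Li_3(\xb)\,,\\
&\int\frac{l\ln(1-\xb\xi)}{\bar\xi}=2\zeta_3-2\Li_3(x)+X\Li_2(x)-\Li_3(\xb)\,.
\end{align*}
The results are
\begin{align}
\xb^{2u}K_R={}&\frac1{2u^2}-2\zeta_2+Y+u\big[2\Li_3(\xb)-2\Li_3(x)+X\Li_2(x)-4\zeta_3\big]\,,\nonumber\\
\xb^{2u}T_1={}&\frac3u+6+\frac x{\xb}+\frac{x(3x-2)X}{\xb^2}\nonumber\\
&+u\Big[\frac{37}4-6\zeta_2+\frac{3x}{\xb}+\frac{(3-2x-3x^2)Y+x(5x-4)X}{\xb^2}\Big]\,,\nonumber\\
\xb^{2u}T_2={}&\frac2u+9-\frac2{\xb}-\frac{2xX}{\xb^2}\nonumber\\
&+u\Big[16-8\zeta_2-\frac{7+3x}{\xb}+\frac{4(3-3x+x^2)Y+x(9x-15)X}{\xb^2}\Big]\,,\nonumber\\
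\xb^{2u}T_3={}&u\Big[\frac74+\frac3{2\xb}-\frac{2Y}{\xb}+\frac{x(4-x)X}{2\xb^2}\Big]\,.
\end{align}
The double poles cancel and the single poles add up to $3/u$, as they must. From (\ref{c01}),
\begin{equation}
c_0=\frac{29}2-\frac1{\xb}-8\zeta_2-8\Li_2(x)-(4X+6)L-\frac{x(4-3x)X}{\xb^2}\,,
\label{c0x}
\end{equation}
\begin{equation}
\boxed{\begin{aligned}
c_1={}&\frac53c_0+\frac{67}3-\frac{11}{2\xb}-18\zeta_2-12\zeta_3-12\Li_3(x)+4(X+2L-1)\Li_2(x)\\
&+(4X+6)L^2+\Big[24\zeta_2-24+\frac2{\xb}+\frac{2x(4-3x)X}{\xb^2}\Big]L\\
&+\frac{(13-12x+x^2)\,\Li_2(\xb)}{\xb^2}-\frac{x(34-27x)X}{2\xb^2}
\end{aligned}}
\label{c1x}
\end{equation}
At $x=0$ these reduce to $c_0=27/2-4\pi^2/3$ and $c_1=118/3-55\pi^2/18-12\zeta_3$.

\paragraph{Checks.}
Equation (\ref{c0x}) has the $x$-dependence of the gluonic one-loop terms of~\cite{HN}. For a
heavy gluino, a gaugino coupling and $x=0$, eq.~(\ref{master}) gives
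$\ah\,[3\ln(\mg^2/M^2)+10-4\pi^2/3]$, which is eq.~(16) of that paper.

The two-loop terms can be tested against heavy-quark decays at both ends of the range of $x$.
In these decays $\D$ has no pole, and $c_1=\D_1+5\D_0/3$.

At $x=0$, the rate for $t\to bW$ with $M_W\to0$ has the same $K_V$ and $K_R$. Its real term is
$R_c$ minus
\[
-\frac{4\sigma}{s_1s_2}+\frac{3\sigma}{s_1^2}-\frac\sigma{s_1}+\frac{2\sigma}{s_2}-\frac{2s_2}{s_1}+2\,,
\]
and the transform of this expression is $1/2+u(67/4-9\zeta_2)$. Its virtual term is
\[
V=\gamma\Big[\frac{4(1-2u)}{1-u}-\frac{6(1-u)(3+u)}{2-u}\Big]\,.
\]
Our integrals then give $\D=5-8\zeta_2-u(3+2\zeta_2+12\zeta_3)$. This means
$c_1=-12\,(-4/9+23\pi^2/108+\zeta_3)$, in exact agreement with the coefficient $X_L$
of~\cite{BCST}.

For $x\to1$ our result becomes
\[
\D\to-\frac{3u\gamma}{2-u}+\xb^{-2u}\Big[\frac3u+\frac{29}2-16\zeta_2
+u\Big(\frac{189}4-22\zeta_2-24\zeta_3\Big)\Big]\,.
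\]
The second term comes from soft momenta and cannot depend on the spin of the decaying
particle. Replace the first by its value for a spatial heavy-to-light vector current,
$-\gamma(6+2u-6u^2)/(2-u)$. The non-logarithmic part of $c_1$ is then
$-2\,(-117/4+41\pi^2/9+12\zeta_3)$. This is the end-point value of the $b\to u\ell\nu$ spectrum
found in~\cite{CM}.

\section{Conclusions}

The strong correction to $\Gamma(\sbt_a\to t\chi_i^-)$ is given by eq.~(\ref{master}) through
all orders $\alpha_s^{n+1}N^n$, with exact dependence on the masses and mixing angles. The
formula needs no subtraction, because the gluon, gluino and $D$ contributions cancel at large
virtuality. It contains the known one-loop result and the complete two-loop correction from
spectator quarks and squarks.

The closed forms show the size of the new terms. For $\alpha_s(M)=0.1$ and $n_f=5$, in terms of
$\overline{\rm MS}$ couplings and pole masses, they give
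\[
\begin{array}{l|rr|ccc}
&c_0&c_1&\text{one loop}&\text{quark loops}&\beta_0=23/3\\\hline
m=0,\ x=0&0.34&-5.25&+0.36\%&+0.15\%&-0.34\%\\
m=0,\ x=1/2&0.39&-21.7&+0.41\%&+0.61\%&-1.41\%\\
\text{threshold},\ m/M=175/300&4.29&16.35&+4.55\%&-0.46\%&+1.06\%
\end{array}
\]
The column ``quark loops'' is the exact $O(\alpha_s^2n_f)$ contribution. The last column uses the
full QCD value of $\beta_0$, following~\cite{BLM}. It is only an estimate of the whole two-loop
term.

These numbers are much smaller than the on-shell corrections quoted in~\cite{GHS0}, because
the large logarithms of the quark masses now reside in the couplings. For a light final quark
the remaining one-loop term is accidentally small, and the two-loop term is comparable to it
or larger. Varying the scale of $\alpha_s$ in that one-loop term therefore underestimates the
error. Predictions at the per-cent level should include the corrections derived here. The
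two-loop terms without spectator loops, and the two-loop Yukawa corrections, remain to be
computed.

\end{document}
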